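\documentclass[a4paper]{amsart}
\usepackage{amssymb,mathrsfs}
\usepackage[margin=27mm]{geometry}
\usepackage{hyperref}

\newcommand\Z{\mathbb Z}
\newcommand\Sym{\mathfrak S}
\newcommand\HH{\mathcal H}
\newcommand\AH{\widehat{\mathcal H}}
\newcommand\Sc{\mathcal S}
\newcommand\II{\mathcal I}
\newcommand\TT{\mathcal T}
\newcommand\Parts{\mathscr P}
\newcommand\Wts{\mathscr C}
\newcommand\fs{\mathfrak s}
\newcommand\ft{\mathfrak t}
\newcommand\bS{\mathtt S}
\newcommand\bT{\mathtt T}
\newcommand\bk{\mathbf k}
\newcommand\bj{\mathbf j}
\newcommand\Fun{\mathsf F}
\newcommand\se{\mathsf e}
\newcommand\sff{\mathsf f}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\Std{Std}
\DeclareMathOperator\Res{Res}
\DeclareMathOperator\cd{cd}
\DeclareMathOperator\pd{pd}
\DeclareMathOperator\hgt{ht}
\renewcommand\labelenumi{(\alph{enumi})}

\swapnumbers
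\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{Theorem}[equation]{Theorem}
\newtheorem{Proposition}[equation]{Proposition}
\newtheorem{Lemma}[equation]{Lemma}
\newtheorem{Corollary}[equation]{Corollary}
\newtheorem{Definition}[equation]{Definition}
\theoremstyle{definition}
\newtheorem{Example}[equation]{Example}

\title{The higher socles of cyclotomic Weyl modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{20G43, 20C08, 16E10}
\keywords{Cyclotomic Schur algebras, Weyl modules, tilting modules, crystals, quasi-hereditary covers}

\begin{document}

\begin{abstract}
Hu and Mathas proved that a simple module $L^\mu$ of a cyclotomic Schur algebra can embed in a Weyl module only if $\mu$ is a Kleshchev multipartition. For every multipartition $\mu$, and over every field, we find the least $i$ such that $\Ext^i(L^\mu,W)\ne0$ for some Weyl module $W$. The answer is read off from the crystal graph. We deduce the exact range of degrees in which the cyclotomic Carter--Lusztig theorem holds for Weyl filtered modules, including the degenerate case, and closed formulas for the dominant and global dimensions of all blocks.
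\end{abstract}

\maketitle
\setcounter{tocdepth}{1}\tableofcontents

\section{Introduction}

By a theorem of James~\cite{James}, the simple submodules of the Weyl modules of a classical Schur algebra all have $p$-restricted highest weights. Hu and Mathas~\cite{HM} extended this to the Schur algebra $\Sc_n$ of a cyclotomic Hecke algebra $\HH_n$ of any level~$\ell$: if $\Hom(L^\mu,W^\lambda)\ne0$ then $\mu$ is Kleshchev. This socle theorem drives their proof of Fayers' conjecture. The groups $\Ext^i(L^\mu,W^\lambda)$ describe the \emph{higher socles} of $W^\lambda$, that is, the socles of the terms in its minimal injective resolution. When $\mu$ is not Kleshchev, the socle theorem says that they vanish for $i=0$. This paper finds the exact range in which they vanish.

Let $a(\mu)$ be the least $i$ such that $\Ext^i(L^\mu,W^\lambda)\ne0$ for some $\lambda$. Let $p\ge0$ be the characteristic of the field and $e$ the quantum characteristic. Remove good nodes from $\mu$ for as long as possible and call the result $\mu^\circ$, so that $\mu$ is Kleshchev exactly when $\mu^\circ$ is empty. The last component of $\mu^\circ$ has the form $e\sigma$ for a partition $\sigma$. If $p=0$ put $\|\sigma\|=|\sigma|$. If $p>0$ write $\sigma=\sum_jp^j\sigma^j$, with each partition $\sigma^j$ being $p$-restricted, and put $\|\sigma\|=\sum_j|\sigma^j|$. We prove the following, with no assumptions on $p$, $e$, $\ell$ or the multicharge.
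\begin{itemize}
\item For every multipartition $\mu$ we have
\[ a(\mu)=|\mu^\circ|-\|\sigma\| \]
(Theorem~\ref{T:Main}). The socle theorem is the statement that $a(\mu)>0$ when $\mu^\circ$ is not empty.
\item For every block we find the largest $i$ such that the Schur functor preserves $\Ext^0,\dots,\Ext^i$ between Weyl filtered modules (Theorem~\ref{T:CL}). This extends the comparison of hom-spaces in \cite[\S7]{HM} to the optimal range of degrees and removes the hypothesis $\xi^2\ne1$ made there.
\item We give closed formulas for the dominant dimension and the global dimension of every block of $\Sc_n$ (Theorem~\ref{T:Dimensions}).
\end{itemize}
All of these results are ungraded, and we do not sharpen the degree bound in Fayers' conjecture itself.

In level one, the comparison of $\Ext$-groups goes back to Kleshchev--Nakano~\cite{KN} and Hemmer--Nakano~\cite{HN}. The homological dimensions in level one were found by Totaro~\cite{Totaro}, Donkin~\cite{Donkin}, Fang--Koenig~\cite{FK} and, for blocks, Fang--Hu--Koenig~\cite{FHK}. In higher levels there are sufficient conditions for $0$-faithfulness, due to Rouquier~\cite{Rouquier} and Hu--Mathas~\cite{HM}. Lai, Nakano and Xiang~\cite{LNX} mention new $1$-faithful covers of non-semisimple cyclotomic Hecke algebras as an expected application of their methods. Corollary~\ref{C:Faithful} says for which parameters the algebras $\Sc_n$ are such covers.

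In characteristic zero there are related results for categories $\mathcal O$. Coulembier and Mazorchuk~\cite{CM} study the homological dimensions of blocks of parabolic category $\mathcal O$. For cyclotomic Cherednik algebras, Losev~\cite[\S8]{LosevVV} shows that $\Hom$ and $\Ext^1$ from a simple module to a standard module vanish when the support of the simple module has codimension at least two. These supports are described by crystals; see \cite{SV} and \cite[\S4]{LosevSurvey}. That picture suggested our formula for $p=0$, but our proofs do not use it.

The proof has two parts. In Section~\ref{S:Resolutions} we resolve the tilting modules by explicit projective modules. This shows that $a(\mu)$ can be read from the weights of $L^\mu$. In Sections~\ref{S:Restriction} and~\ref{S:Socles} we find the relevant weights, using a Mackey decomposition and a factorisation of characters of Steinberg type. Section~\ref{S:Applications} contains the applications.

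\section{Cyclotomic Hecke algebras and Schur algebras}

This section sets up notation and states the known results that we build on. We follow \cite{HM}, except that we use left modules for the Schur algebra and allow all multicompositions as weights.

Fix a field $K$ of characteristic $p\ge0$, an element $\xi\in K^\times$ and a \textbf{multicharge} $(\kappa_1,\dots,\kappa_\ell)\in\Z^\ell$. The cyclotomic Hecke and Schur algebras are split, so we may assume that $K$ is algebraically closed. Define $[k]\in K$, for $k\in\Z$, by $[0]=0$ and $[k+1]=\xi^2[k]+\xi$. The \textbf{quantum characteristic} $e\in\{2,3,\dots,\infty\}$ is the period of this sequence. Put $\Z_e=\Z/e\Z$, with $\Z_\infty=\Z$.

Let $\AH_n$ be the algebra generated by $T_1,\dots,T_{n-1}$, which satisfy the braid relations, and commuting elements $L_1,\dots,L_n$, subject to
\[ (T_i-\xi)(T_i+\xi^{-1})=0,\qquad L_{i+1}=T_iL_iT_i+T_i,\qquad T_iL_j=L_jT_i\quad(j\ne i,i+1).\]
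It has basis $\{L_1^{b_1}\cdots L_n^{b_n}T_w\mid b_j\ge0,\ w\in\Sym_n\}$ and an anti-involution $*$ fixing the generators. The \textbf{cyclotomic Hecke algebra} $\HH_n$ is its quotient by $\prod_l(L_1-[\kappa_l])$. The basis elements with all $b_j<\ell$ give a basis of $\HH_n$. The algebra $\HH_n$ is symmetric, and the eigenvalues of each $L_j$ on it have the form $[k]$. Let $\HH_n^0$ be the span of the $T_w$.

The group $\Sym_n$ acts from the right on words by place permutations, and on polynomials in $L_1,\dots,L_n$ by $f\mapsto f^w$. Write $|w|$ for the length of $w$. If $f$ is a polynomial then
\begin{equation}\label{E:Bernstein}
T_if=f^{s_i}T_i+\bigl(1+(\xi-\xi^{-1})L_{i+1}\bigr)\partial_if,\qquad\text{where }\partial_if=\frac{f-f^{s_i}}{L_{i+1}-L_i}.
\end{equation}
Hence there are polynomials $f_v$ such that, for the Bruhat order,
\begin{equation}\label{E:Triangular}
fT_w=T_wf^w+\sum_{v<w}T_vf_v.
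\end{equation}
If $f$ has degree less than $\ell$ in each variable then so does each $f_v$.

We identify a composition $\alpha$ of $n$ with the corresponding division of $\{1,\dots,n\}$ into intervals, and we discard zero parts. Put $x^\alpha=\sum_{w\in\Sym_\alpha}\xi^{|w|}T_w$. If $\alpha$ refines $\beta$ put $D^\beta_\alpha=\sum_y\xi^{|y|}T_y$, summed over the shortest representatives of the cosets $y\Sym_\alpha$ in $\Sym_\beta$. Then $x^\beta=D^\beta_\alpha x^\alpha=x^\alpha(D^\beta_\alpha)^*$.

A \textbf{coloured composition} is a composition $\pi$ in which each interval has a colour $c_r\in\{1,\dots,\ell\}$. Its \textbf{colour word} $\bk=(k_1,\dots,k_n)$ lists the colours of $1,\dots,n$. A \textbf{weight} is a coloured composition with weakly increasing colours or, equivalently, a multicomposition $\nu=(\nu^{(1)}|\cdots|\nu^{(\ell)})$. Let $\Wts_n$ be the set of weights and let $\Parts_n\subseteq\Wts_n$ be the set of multipartitions, ordered by dominance. Let $\pi^+$ be the weight obtained by sorting the intervals of $\pi$ by colour, keeping those of equal colour in order. The \textbf{codimension} of $\nu\in\Wts_n$ is
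\[ \cd\nu=n-(\text{the number of parts of }\nu^{(\ell)}).\]
The only weight of codimension zero is $\omega=(\emptyset|\cdots|\emptyset|1^n)$.

For a weakly increasing word $\bk$ put $u^\bk=\prod_{j=1}^n\prod_{l>k_j}(L_j-[\kappa_l])$. If $\nu\in\Wts_n$ has colour word $\bk$ put $u^\nu=u^\bk$, $m_\nu=u^\nu x^\nu$ and $M^\nu=m_\nu\HH_n$. The \textbf{cyclotomic Schur algebra} is
\[\Sc_n=\End_{\HH_n}(M),\qquad\text{where }M=\bigoplus_{\nu\in\Wts_n}M^\nu.\]
Let $1_\nu$ be the projection onto $M^\nu$. For an $\Sc_n$-module $X$, always finite dimensional, put $X_\nu=1_\nu X$. We call $\nu$ a \textbf{weight of} $X$ if $X_\nu\ne0$. Permuting the parts of a component of $\nu$ does not change the isomorphism type of $M^\nu$, so it does not change $\dim X_\nu$. In particular, $\Sc_n$ is Morita equivalent to the algebra in~\cite{HM}.

For $\lambda\in\Parts_n$ let $\Std(\lambda)$ be the set of standard $\lambda$-tableaux. Write $\ft=\ft^\lambda d(\ft)$, where $\ft^\lambda$ is filled in order along rows, and put $m_{\fs\ft}=T_{d(\fs)}^*m_\lambda T_{d(\ft)}$. If $\pi$ is a coloured composition, let $\TT(\lambda,\pi)$ be the set of fillings of $\lambda$ that are semistandard in each component and have $\pi_r$ entries equal to $r$, all in the first $c_r$ components. Let $\pi(\ft)$ be obtained from $\ft$ by replacing each entry with the number of its interval. For $\bS\in\TT(\lambda,\rho)$ and $\bT\in\TT(\lambda,\pi)$ put
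\[ m_{\bS\bT}=\sum_{\rho(\fs)=\bS,\ \pi(\ft)=\bT}\xi^{|d(\fs)|+|d(\ft)|}m_{\fs\ft},\]
where $\fs$ and $\ft$ are standard. Note that $\TT(\lambda,\omega)=\Std(\lambda)$.

\begin{Theorem}[Dipper--James--Mathas~\cite{DJM}]\label{T:DJM}
Let $\rho,\nu\in\Wts_n$. Evaluation at $m_\nu$ identifies $\Hom_{\HH_n}(M^\nu,M^\rho)$ with $m_\rho\HH_n\cap\HH_nm_\nu$, and this space has basis
\[\{m_{\bS\bT}\mid \lambda\in\Parts_n,\ \bS\in\TT(\lambda,\rho),\ \bT\in\TT(\lambda,\nu)\}.\]
The corresponding maps $\varphi_{\bS\bT}$ form a cellular basis of $\Sc_n$, and $\Sc_n$ is quasi-hereditary.
\end{Theorem}

For the case $\xi^2=1$ see \cite[\S6]{BK} and \cite[\S\S3--4]{HM}. The cell modules are the \textbf{Weyl modules} $W^\lambda$, and $W^\lambda_\nu$ has basis $\{\varphi_\bS\mid\bS\in\TT(\lambda,\nu)\}$. The simple head $L^\lambda$ of $W^\lambda$ is self-dual for the duality defined by $\varphi_{\bS\bT}^*=\varphi_{\bT\bS}$. The \textbf{Schur functor} $\Fun X=X_\omega$ takes $W^\lambda$ to the Specht module $S^\lambda$, and $\Fun L^\mu\ne0$ if and only if $\mu$ is Kleshchev.

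Let $Y_1,\dots,Y_\ell$ be disjoint infinite sets of variables, one for each colour. Then $|\TT(\lambda,\nu)|$ is the coefficient of $y^\nu$ in the \textbf{character}
\begin{equation}\label{E:Character}
\chi_\lambda=\prod_{k=1}^\ell s_{\lambda^{(k)}}(Y_k\cup\dots\cup Y_\ell).
\end{equation}
These products of Schur functions are linearly independent.

\begin{Theorem}[{Hu--Mathas~\cite[\S5]{HM}}]\label{T:HM}
If $L^\mu$ is a submodule of a Weyl filtered module then $\mu$ is Kleshchev. The injective hull of $L^\mu$ is projective if and only if $\mu$ is Kleshchev.
\end{Theorem}

Finally, let $\HH_n'$ and $\Sc_n'$ be the algebras with parameters $\xi^{-1}$ and $(-\kappa_\ell,\dots,-\kappa_1)$. Changing the signs of all generators gives an isomorphism $\HH_n'\to\HH_n$. If $\nu\in\Wts_n$ has colour word $\bk$ then, up to sign, this isomorphism takes $m'_\nu$ to
\[ n_\nu=\prod_{j=1}^n\prod_{l\le\ell-k_j}(L_j-[\kappa_l])\cdot\sum_{w\in\Sym_\nu}(-\xi)^{-|w|}T_w.\]
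The two factors commute, so $n_\nu^*=n_\nu$. (This labelling is conjugate to that in \cite{HM}.) The \textbf{conjugates} $\lambda'$ and $\ft'$ are obtained by transposing each component and reversing the order of the components.

\section{Projective resolutions of tilting modules}\label{S:Resolutions}

For $\nu\in\Wts_n$ let $E^\nu=Mn_\nu$, which is an $\Sc_n$-submodule of $M$. Modules of this kind were introduced by Mathas~\cite{Mathas}. In this section we resolve $E^\nu$ by projectives whose weights have codimension equal to their homological degree. In level one this is the resolution of exterior powers by divided powers; see \cite{Akin,Totaro}. We begin by attaching a projective submodule of $M$ to each coloured composition.

For $\bk\in\{1,\dots,\ell\}^n$ let $\HH(\bk)$ be the span of the $m_{\fs\ft}$ such that each $j$ lies in component $k_j$ of $\ft$. Put $\II(\bk)=\bigoplus_{\bj\le\bk}\HH(\bj)$, where words are compared entry by entry. If $\pi$ has colour word $\bk$ put $\II(\pi)=\II(\bk)\cap\HH_nx^\pi$.

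\begin{Lemma}\label{L:Ideals}\leavevmode
\begin{enumerate}
\item If $\bk$ is weakly increasing and $w\in\Sym_n$ then $\II(\bk w)=\HH_nu^\bk T_w$.
\item If $\pi$ is a coloured composition then $\II(\pi)$ has as a basis the $m_{\fs\bT}$ with $\lambda\in\Parts_n$, $\fs\in\Std(\lambda)$ and $\bT\in\TT(\lambda,\pi)$. Moreover, $\II(\pi)=\HH_nm_{\pi^+}T_d$ for some $d\in\Sym_n$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Write an arbitrary word as $\bk=\bk^+d$, with $\bk^+$ weakly increasing and $d$ as short as possible. If $m_{\fs\ft}\in\HH(\bk)$ then $d(\ft)=vd$, where $v$ fixes $\bk^+$ and the lengths add. As $u^{\bk^+}$ commutes with $x^\lambda T_v$, we get $\HH(\bk)\subseteq\HH_n^0u^{\bk^+}T_d$. Since $\dim\HH_n=\ell^nn!$, all of these inclusions are equalities between spaces of dimension $n!$. It follows that $\HH(\bk)T_i\subseteq\HH(\bk s_i)$ if $k_i\le k_{i+1}$, and that $\HH(\bk)T_i\subseteq\HH(\bk s_i)+\HH(\bk)$ otherwise.

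Suppose that $k_i\le k_{i+1}$ and $\bj\le\bk$. Then $\bj s_i\le\bk s_i$, and if $j_i>j_{i+1}$ then also $\bj\le\bk s_i$. So $\II(\bk)T_i\subseteq\II(\bk s_i)$, with equality by dimensions. If $\bk$ is weakly increasing then $\II(\bk)=\HH_nu^\bk$ by Theorem~\ref{T:DJM}, and a reduced expression applied to $\bk$ only ever swaps weakly increasing pairs. This proves~(a).

Apply Theorem~\ref{T:DJM} to $\pi$ with all colours changed to $\ell$. This gives a basis $\{m_{\fs\bT}\}$ of $\HH_nx^\pi$ whose elements involve disjoint sets of the $m_{\fs\ft}$. Since $\II(\bk)$ is spanned by some of the $m_{\fs\ft}$, the first claim in (b) follows. In particular, $\II(\pi^+)=\HH_nm_{\pi^+}$. The permutation $d$ above moves the intervals of $\pi^+$ rigidly to those of $\pi$, so $x^{\pi^+}T_d=T_dx^\pi$. Hence $\II(\pi^+)T_d=\II(\pi)$ by (a).
\end{proof}

Define $P(\pi)=\bigoplus_{\rho\in\Wts_n}\bigl(M^\rho\cap\II(\pi)\bigr)\subseteq M$. By Lemma~\ref{L:Ideals} and Theorem~\ref{T:DJM},
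\[P(\pi)=P(\pi^+)T_d\cong\Sc_n1_{\pi^+}\]
is a projective $\Sc_n$-module. For $\nu\in\Wts_n$ put $\nu^\dagger=(\nu^{(\ell-1)}|\cdots|\nu^{(1)}|\nu^{(\ell)})$. This defines an involution on $\Wts_n$ that preserves codimension.

\begin{Theorem}\label{T:Resolution}
Let $\nu\in\Wts_n$ and $c=\cd\nu$. Then $E^\nu$ is a self-dual tilting module with $(E^\nu:W^\lambda)=|\TT(\lambda',\nu)|$. It has a projective resolution
\[0\to C_c\to\dots\to C_1\to C_0\to E^\nu\to0\]
in which $C_i$ is a direct sum of $\binom ci$ modules $\Sc_n1_\rho$ with $\cd\rho=i$, and $C_c\cong\Sc_n1_{\nu^\dagger}$.
\end{Theorem}

\begin{proof}
Let $\bk$ be the colour word of $\nu$. Call $j$ \emph{initial} if it is the first element of an interval of $\nu$. Let $\Sigma$ be obtained from $\{1,\dots,n\}$ by deleting the initial $j$ with $k_j=\ell$, so that $|\Sigma|=c$. For $J\subseteq\Sigma$ define a coloured composition $\pi_J$ as follows.
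\begin{itemize}
\item The numbers $j-1$ and $j$ are in the same interval if and only if $j\in J$ and $j$ is not initial.
\item An interval with first element $j$ has colour $\ell-k_j$ if $j\in J$, and colour $\ell$ otherwise.
\end{itemize}
There are $n-|J|$ intervals of colour $\ell$, so $\cd\pi_J^+=|J|$. Also, $\pi_\emptyset=\omega$ and $\pi_\Sigma^+=\nu^\dagger$. Enlarging $J$ merges intervals and lowers colours, so $P(\pi_J)\subseteq P(\pi_{J'})$ when $J'\subseteq J$. The usual alternating sums of these inclusions make $C_i=\bigoplus_{|J|=i}P(\pi_J)$ into a complex with $C_0=M$.

We compute its homology by finding a basis of $M$ that is adapted to all of the $P(\pi_J)$. The map $m_{\bS\ft}\mapsto\varphi_\bS\otimes\ft$ identifies $M$, as a vector space, with $\bigoplus_\lambda W^\lambda\otimes K\Std(\lambda)$. Since $M\cong\Sc_n1_\omega$, cellularity shows that these summands are the layers of a filtration of $M$ by $\Sc_n$-modules, with $\Sc_n$ acting on the first factor of each layer. By Lemma~\ref{L:Ideals}(b), $P(\pi_J)=\bigoplus_\lambda W^\lambda\otimes B_J^\lambda$, where $B_J^\lambda$ has basis
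\[ v_\bT=\sum_{\pi_J(\ft)=\bT}\xi^{|d(\ft)|}\ft,\qquad\text{for }\bT\in\TT(\lambda,\pi_J).\]

Number the rows of $\lambda$ consecutively, starting at the top of the first component. The \emph{row word} $(r_1,\dots,r_n)$ of $\ft\in\Std(\lambda)$ lists the rows containing $1,\dots,n$. Let $J(\ft)\subseteq\Sigma$ consist of the non-initial $j$ with $r_{j-1}\ge r_j$, together with the initial $j$ that lie in the first $\ell-k_j$ components of $\ft$. Then $J\subseteq J(\ft)$ if and only if the row word weakly decreases on each interval of $\pi_J$ and every entry lies in a component whose number is at most its colour in $\pi_J$. It follows that $\ft\mapsto\pi_J(\ft)$ is a bijection
\[\{\ft\in\Std(\lambda)\mid J\subseteq J(\ft)\}\longrightarrow\TT(\lambda,\pi_J).\]
Its inverse numbers equal entries from the bottom row upwards, and from left to right in each row. So $\ft$ is the term of $v_{\pi_J(\ft)}$ with the lexicographically largest row word.

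Put $b_\ft=v_{\pi_{J(\ft)}(\ft)}$. By triangularity these elements form a basis of $K\Std(\lambda)$. If $J\subseteq J(\ft)$ then $b_\ft\in B^\lambda_{J(\ft)}\subseteq B^\lambda_J$, so by counting $\{b_\ft\mid J\subseteq J(\ft)\}$ is a basis of $B_J^\lambda$. As a complex of vector spaces, $C_\bullet$ is therefore the direct sum, over all $\lambda$ and $\ft$, of $W^\lambda$ tensored with the augmented chain complex of the simplex with vertex set $J(\ft)$. Such a summand is exact unless $J(\ft)=\emptyset$. Hence $C_\bullet$ is a resolution of $Q=M/\sum_{j\in\Sigma}P(\pi_{\{j\}})$, and $Q$ has a Weyl filtration with one factor $W^\lambda$ for each $\ft\in\Std(\lambda)$ with $J(\ft)=\emptyset$.

Conjugation interchanges the conditions $r_{j-1}<r_j$ and $r_{j-1}\ge r_j$. So $J(\ft)=\emptyset$ if and only if the row word of $\ft'$ weakly decreases on the intervals of $\nu$ and each $j$ lies in the first $k_j$ components of $\ft'$. As above, the number of such tableaux is $|\TT(\lambda',\nu)|$.

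Next we show that $\II(\pi_{\{j\}})n_\nu=0$ for $j\in\Sigma$. If $j$ is not initial then $\II(\pi_{\{j\}})=\HH_n(1+\xi T_{j-1})$, and $T_{j-1}n_\nu=-\xi^{-1}n_\nu$. If $j$ is initial then
\[\II(\pi_{\{j\}})=\HH_n\prod_{l>\ell-k_j}(L_1-[\kappa_l])\,T_1\cdots T_{j-1}\]
by Lemma~\ref{L:Ideals}(a). The element $n_\nu$ has the left factor $\prod_{i\le j}\prod_{l\le\ell-k_j}(L_i-[\kappa_l])$, which commutes with $T_1,\dots,T_{j-1}$. So the product vanishes by the cyclotomic relation.

Right multiplication by $n_\nu$ therefore induces a surjection $Q\to E^\nu$. By Theorem~\ref{T:DJM} for $\HH_n'$,
\[\dim\Fun E^\nu=\dim\HH_nn_\nu=\sum_\lambda|\Std(\lambda')|\,|\TT(\lambda',\nu)|=\dim\Fun Q.\]
So the kernel has no Kleshchev composition factor, and it is zero by Theorem~\ref{T:HM}.

It remains to prove self-duality. Let $\tau$ be a symmetrising trace on $\HH_n$. The forms $\langle m_\rho g,m_\rho h\rangle=\tau(h^*m_\rho g)$ on the modules $M^\rho$ add up to a non-degenerate form on $M$. It satisfies $\langle\varphi x,y\rangle=\langle x,\varphi^*y\rangle$ and $\langle xh,y\rangle=\langle x,yh^*\rangle$ for $\varphi\in\Sc_n$ and $h\in\HH_n$. As $n_\nu^*=n_\nu$, the rule $(xn_\nu,yn_\nu)\mapsto\langle xn_\nu,y\rangle$ defines a non-degenerate contravariant form on $E^\nu$. Hence $E^\nu$ is self-dual and, being Weyl filtered, it is tilting.
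\end{proof}

The highest Weyl factor of $E^{\lambda'}$ is $W^\lambda$. So the indecomposable tilting module $T^\lambda$ with highest weight $\lambda$ is a summand of $E^{\lambda'}$.

\begin{Definition}
For a non-zero $\Sc_n$-module $X$ let $a(X)$ be the least $i$ such that $\Ext^i(X,W^\lambda)\ne0$ for some $\lambda\in\Parts_n$. Put $a(\mu)=a(L^\mu)$.
\end{Definition}

Tilting modules have Weyl filtrations, and each Weyl module has a finite coresolution by tilting modules \cite[Appendix]{Donkin}. So $a(X)$ is also the least $i$ such that $\Ext^i(X,E^\nu)\ne0$ for some $\nu$.

\begin{Theorem}\label{T:Weights}
If $X$ is a non-zero $\Sc_n$-module then $a(X)=\min\{\cd\rho\mid X_\rho\ne0\}$.
\end{Theorem}

\begin{proof}
Let $c$ be this minimum, and suppose that it is attained at $\rho$. The dual module $X^*$ has the same weights as $X$, and $\Ext^i(X,E^\nu)\cong\Ext^i(E^\nu,X^*)$. By Theorem~\ref{T:Resolution}, $\Hom(C_i,X^*)=0$ for $i<c$, so $a(X)\ge c$. If $\nu=\rho^\dagger$ then the only non-zero term of $\Hom(C_\bullet,X^*)$ is $(X^*)_\rho$, in degree $c$. So $a(X)=c$.
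\end{proof}

\section{Restriction and the crystal graph}\label{S:Restriction}

To use Theorem~\ref{T:Weights} we need information about the weights of the simple modules. This section proves a Mackey decomposition and uses it to show that $a(\mu)=a(\mu^\circ)$. Restriction functors like those below appear in \cite{Wada} for $m=1$ and $\xi^2\ne1$, and in \cite{SW} for $q$-webs.

Fix $1\le m\le n$ and put $n'=n-m$. We can place an element of $\AH_m$ in the last $m$ letters of $\HH_n$, where it commutes with $\HH_{n'}$. Let $z$ be $x^{(m)}$ placed in this way, and let $R$ be the algebra of symmetric polynomials in $L_{n'+1},\dots,L_n$. For $\rho\in\Wts_{n'}$ let $\rho\cup m$ be obtained by appending the part $m$ to $\rho^{(\ell)}$, so that $m_{\rho\cup m}=m_\rho z$. There is a non-unital algebra homomorphism
\[\iota\colon\Sc_{n'}\otimes R\longrightarrow\Sc_n,\qquad\iota(\varphi\otimes f)(m_\rho z)=\varphi(m_\rho)zf.\]
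If $X$ is an $\Sc_n$-module then $\Res_mX=\bigoplus_\rho X_{\rho\cup m}$ is a module for $\Sc_{n'}\otimes R$.

For an $m$-subset $A$ of $\{1,\dots,n\}$ let $d_A$ be the shortest permutation that moves the positions in $A$ to the end. Let $\nu\in\Wts_n$ have parts $\nu_r$ of colours $c_r$, and let $\gamma=(\gamma_r)$ satisfy $0\le\gamma_r\le\nu_r$ and $\sum_r\gamma_r=m$. Let $A_\gamma$ consist of the last $\gamma_r$ elements of the $r$th interval of $\nu$, for all $r$. Let $R_\gamma$ be the space of polynomials in $\{L_j\mid j\in A_\gamma\}$ that, for each $r$, are symmetric in the variables from the $r$th interval and have degree less than $c_r$ in each of them. For $f\in R_\gamma$ and $d=d_{A_\gamma}$ put
\[ g_{\gamma,f}=m_\nu fT_d\,(D^{(m)}_\gamma)^*,\]
with the last factor placed in the last $m$ letters. If $\pi=(\nu_1-\gamma_1,\gamma_1,\nu_2-\gamma_2,\gamma_2,\dots)$ then moving $x^\pi$ to the right gives
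\begin{equation}\label{E:g}
g_{\gamma,f}=D^\nu_\pi\,fu^\nu T_d\,x^{\nu-\gamma}z.
\end{equation}
If $\bk$ is the colour word of $\nu$ then $\bk d$ is at most the colour word of $(\nu-\gamma)\cup m$. So $u^\nu T_d\in\HH_nu^{\nu-\gamma}$ by Lemma~\ref{L:Ideals}(a). Hence there is a homomorphism $\psi_{\gamma,f}\colon M^{(\nu-\gamma)\cup m}\to M^\nu$ that sends $m_{\nu-\gamma}z$ to $g_{\gamma,f}$.

\begin{Proposition}\label{P:Mackey}
The map $f\otimes m_{\nu-\gamma}h\mapsto g_{\gamma,f}h$ is an isomorphism of right $\HH_{n'}$-modules
\[\bigoplus_\gamma R_\gamma\otimes M^{\nu-\gamma}\longrightarrow M^\nu\cap\HH_nz.\]
Consequently, every homomorphism $M^{\rho\cup m}\to M^\nu$ is a sum of maps $\psi_{\gamma,f}\,\iota(\varphi\otimes1)$ with $\varphi\in\Sc_{n'}$.
\end{Proposition}

\begin{proof}
Let $U$ be the space of polynomials in $L_{n'+1},\dots,L_n$ of degree less than $\ell$ in each variable. By the basis of $\HH_n$ and \eqref{E:Triangular}, $\HH_nz=\bigoplus_AZ_A$, where $Z_A=T_{d_A}\HH_{n'}Uz\cong\HH_{n'}\otimes U$. Let $s(A)$ be the sum, over $j\in A$, of the number of the interval of $\nu$ containing $j$. Left multiplication by $T_y$, for $y\in\Sym_\nu$, maps $Z_A$ into the sum of the $Z_B$ with $s(B)=s(A)$.

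Expand $fu^\nu T_d$ in \eqref{E:g} using \eqref{E:Triangular}, noting that $fu^\nu$ has degree less than $\ell$ in each variable. If $v<d$ then $T_vf_vx^{\nu-\gamma}z\in Z_B$ for some $B$ with $d_B<d$. Such a set $B$ arises from $A_\gamma$ by increasing some elements. This forces $s(B)>s(A_\gamma)$, because $A_\gamma$ is right justified in each interval. The terms $T_y$ of $D_\pi^\nu$ satisfy $T_yT_d=T_{d_A}$, for distinct sets $A$ that meet the $r$th interval in $\gamma_r$ elements.

It follows that the component of $g_{\gamma,f}h$ in $Z_{A_\gamma}$ is $m_{\nu-\gamma}h\otimes(fu)^d$, where $u$ is the product of the factors of $u^\nu$ that involve $A_\gamma$. For $\gamma'\ne\gamma$ its component in $Z_{A_{\gamma'}}$ is zero unless $s(A_{\gamma'})>s(A_\gamma)$. So our map is injective.

By Theorem~\ref{T:DJM}, \eqref{E:Character} and the Cauchy identity, if $\eta\in\Wts_n$ has colours $c'_q$ then $\dim(M^\nu\cap\HH_nm_\eta)$ is the coefficient of $y^\nu t^\eta$ in $\prod_{r,q}(1-y_rt_q)^{-\min(c_r,c'_q)}$. Taking $\eta=(\emptyset|\cdots|\emptyset|1^{n'},m)$ gives
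\[\dim(M^\nu\cap\HH_nz)=\sum_\gamma\prod_r\binom{c_r+\gamma_r-1}{\gamma_r}\dim M^{\nu-\gamma}=\sum_\gamma\dim R_\gamma\cdot\dim M^{\nu-\gamma}.\]
So the map is bijective. Finally, given $\psi\colon M^{\rho\cup m}\to M^\nu$, decompose the $\HH_{n'}$-homomorphism $M^\rho\to M^\nu\cap\HH_nz$, $m_\rho h\mapsto\psi(m_\rho z)h$, using this isomorphism. This proves the last claim.
\end{proof}

We now recall the crystal of the Fock space; see \cite{AM}. The node in row $r$ and column $c$ of component $k$ has \textbf{residue} $\kappa_k+c-r\in\Z_e$. List the addable and removable nodes of $\mu$ of residue $i$ from top to bottom, with the first component at the top. Repeatedly cancel a removable node with an addable node that immediately follows it. Let $\varepsilon_i(\mu)$ be the number of removable nodes that survive. The highest of these is the \textbf{good} $i$-node, and removing it gives $\tilde e_i\mu$. A \textbf{source} is a multipartition with no good nodes. Each connected component of the crystal is the crystal of an irreducible integrable highest weight module. So the component of $\mu$ contains a unique source $\mu^\circ$.

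\begin{Proposition}\label{P:Crystal}
Let $\mu\in\Parts_n$. Then $\Res_1L^\mu=0$ if and only if $\mu$ is a source. Moreover, $a(\mu)=a(\mu^\circ)$.
\end{Proposition}

The branching rule behind this is of a known kind \cite{Wada,LosevCrystal}. We give an argument that includes the case $\xi^2=1$.

\begin{proof}
Induction from $\HH_{n-1}$ to $\HH_n$ takes $M^\rho$ to $M^{\rho\cup1}$. By Proposition~\ref{P:Mackey}, restriction takes $M^\nu$ to $\bigoplus_r(M^{\nu-\epsilon_r})^{\oplus c_r}$, where $\epsilon_r$ is the $r$th unit vector. So the biadjoint functors of $i$-induction and $i$-restriction preserve the categories of summands of sums of the modules $M^\nu$. An $\Sc_n$-module $X$ is the same thing as a linear functor $M^\nu\mapsto X_\nu$ on this category. Precomposition therefore gives exact biadjoint functors $\se_i$ and $\sff_i$ on $\bigoplus_n\Sc_n\text{-mod}$, with
\begin{equation}\label{E:ef}
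\bigoplus_i\se_iX=\Res_1X\qquad\text{and}\qquad\bigoplus_i(\sff_iX)_\nu\cong\bigoplus_r(X_{\nu-\epsilon_r})^{\oplus c_r}.
\end{equation}
The powers of $\se_i$ inherit the action of the affine Hecke algebras on the powers of $i$-induction.

By \eqref{E:Character}, \eqref{E:ef} and Pieri's rule, $\sum_i\se_i$ and $\sum_i\sff_i$ act on the classes $[W^\lambda]$ by removing and adding a node in all possible ways. The symmetric polynomials in $L_1,\dots,L_n$ act on $W^\lambda$ through the residues of $\lambda$, so $\se_i$ and $\sff_i$ remove and add $i$-nodes. Hence they form an $\mathfrak{sl}_2$-categorification. By \cite[Proposition~5.20]{CR}, if $L$ is simple and $k$ is maximal with $\se_i^kL\ne0$, then the divided power $\se_i^{(k)}L$ is simple and $L$ is the head of $\sff_i^{(k)}\se_i^{(k)}L$.

Fix $i$ and a total order refining dominance. Consider bases $\{b_\mu\}$ of the rational Grothendieck group with the following properties:
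\begin{itemize}
\item $b_\mu=[W^\mu]+\text{lower terms}$;
\item if $k(\mu)$ is maximal with $\se_i^{k(\mu)}b_\mu\ne0$ then $\se_i^{(k(\mu))}b_\mu=b_{\mu^\flat}$ for some $\mu^\flat$;
\item the map $\mu\mapsto(k(\mu),\mu^\flat)$ is injective.
\end{itemize}
For such a basis, $\ker\se_i^{k+1}$ is spanned by the $b_\mu$ with $k(\mu)\le k$. These $\mu$ are the leading terms of the elements of this kernel, so $k(\mu)$ does not depend on the basis. Similarly, $\{\lambda^\flat\mid\lambda\le\mu,\ k(\lambda)=k\}$ is the set of leading terms of the non-zero vectors $\se_i^kv$, where $v\in\ker\se_i^{k+1}$ has leading term at most $\mu$. So $\mu^\flat$ does not depend on the basis either.

The classes $[L^\mu]$ form one such basis. Another, which is a specialisation of the graphical basis of \cite{FrKh}, is $b_\mu=\sum_Z(-1)^{|Z|}[W^{\mu_Z}]$. Here $Z$ runs over the sets of cancelled pairs of $i$-nodes, and $\mu_Z$ is obtained by moving the removable node of each pair in $Z$ to its partner. Adding and removing $i$-nodes from $\mu$ spans a tensor power of the natural $\mathfrak{sl}_2$-module, in which each cancelled pair contributes an invariant factor to $b_\mu$. So the three properties hold, with $k(\mu)=\varepsilon_i(\mu)$ and $\mu^\flat=\tilde e_i^{\,\varepsilon_i(\mu)}\mu$.

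Thus, for $k=\varepsilon_i(\mu)$, we have $\se_i^{k+1}L^\mu=0$ and $\se_i^{(k)}L^\mu\cong L^{\mu^\flat}$, and $L^\mu$ is a quotient of $\sff_i^kL^{\mu^\flat}$. This proves the first claim. Since $\cd(\rho\cup1)=\cd\rho$ and $\cd\nu\ge\cd(\nu-\epsilon_r)$, Theorem~\ref{T:Weights} and \eqref{E:ef} show that $a(X)$ cannot decrease on applying $\se_i$ or $\sff_i$, or on passing to a subquotient. So $a(\mu)=a(\mu^\flat)$, and the second claim follows by induction.
\end{proof}

\section{Higher socles of Weyl modules}\label{S:Socles}

In this section we compute $a(\mu)$ when $\mu$ is a source, and so prove the main theorem. The key point is that the last components of the weights of $L^\mu$ then all have the same size. For $\nu\in\Wts_n$ write $\bar\nu=(\nu^{(1)}|\cdots|\nu^{(\ell-1)}|\emptyset)$.

\begin{Lemma}\label{L:Sources}
A multipartition $\mu$ is a source if and only if $\bar\mu$ is a source and $\mu^{(\ell)}=e\sigma$ for a partition $\sigma$. (If $e=\infty$ this means that $\mu^{(\ell)}$ and $\sigma$ are empty.)
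\end{Lemma}

\begin{proof}
Pair a removable node in row $r$ of $\mu^{(\ell)}$ with the addable node in row $r+1$. They have the same residue if and only if $\mu^{(\ell)}_r\equiv\mu^{(\ell)}_{r+1}\pmod e$, and then they cancel. If this fails for some pair then the removable node in the lowest such pair survives, so $\mu$ is not a source. Otherwise $\mu^{(\ell)}=e\sigma$, and the last component contributes just one further node. This node is addable and has residue $\kappa_\ell$, as for the empty partition.
\end{proof}

The next lemma is a form of the triangular decomposition of the affine Schur algebra with two rows.

\begin{Lemma}\label{L:TwoRows}
Let $1\le s\le m$, and put $D_j=D^{(s,m)}_{(s-j,j,m)}$ for $0\le j\le s$. Then $x^{(s,m)}\AH_{s+m}\cap\AH_{s+m}x^{(s,m)}$ is spanned by the elements
\[ D_jf_1\,x^{(s-j,m+j)}f_2D_j^*,\]
where $0\le j\le s$ and $f_1$ and $f_2$ are $\Sym_{(s-j,j,m)}$-invariant polynomials.
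\end{Lemma}

\begin{proof}
These elements lie in the intersection because $D_jf_1x^{(s-j,j,m)}=x^{(s,m)}f_1$. The shortest representatives of the double cosets of $\Sym_{(s,m)}$ are $w_0<\dots<w_s$, where $w_j$ swaps the two middle intervals of $\pi=(s-j,j,j,m-j)$. Let $F_j$ be spanned by the $fT_w$, with $f$ a polynomial and $w$ in the double coset of one of $w_0,\dots,w_j$. Let $\AH_\pi$ be generated by the polynomials and the $T_i$ with $s_i\in\Sym_\pi$. By \eqref{E:Triangular},
\[F_j/F_{j-1}=\bigoplus_{y,y'}T_y\AH_\pi T_{w_j}T_{y'}^*,\]
where $y$ and $y'$ run over the coset representatives occurring in $D=D^{(s,m)}_\pi$.

Let $h\in F_j$ lie in the intersection. Then $T_ih=\xi h=hT_i$ for $s_i\in\Sym_{(s,m)}$. Comparing components shows that the $(y,y')$-component of $h$ is $\xi^{|y|+|y'|}h_0$, where $h_0\in\AH_\pi$ satisfies $T_ih_0=\xi h_0=h_0T_i$ for $s_i\in\Sym_\pi$. So $h_0=fx^\pi$ for a polynomial $f$. By \eqref{E:Bernstein},
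\[0=(T_i-\xi)fx^\pi=(1+\xi L_i-\xi^{-1}L_{i+1})(\partial_if)x^\pi.\]
Hence $f$ is $\Sym_\pi$-invariant, and $h\equiv Dfx^\pi T_{w_j}D^*$ modulo $F_{j-1}$.

On the other hand, splitting $x^{(s-j,m+j)}$ into double cosets of $\Sym_{(s-j,j,m)}$ gives
\[D_jf_1x^{(s-j,m+j)}f_2D_j^*\equiv\xi^{j^2}Df_1f_2^{w_j}x^\pi T_{w_j}D^*\pmod{F_{j-1}}.\]
The products $f_1f_2^{w_j}$ span an algebra. It contains the symmetric polynomials in each of the first three intervals of $\pi$, and those in the union of the last two. By dividing generating functions, it also contains the elementary symmetric polynomials in the last interval. So it contains $f$, and the lemma follows by induction on $j$.
\end{proof}

\begin{Proposition}\label{P:LastRow}
Let $\rho,\zeta\in\Wts_{n-m}$ and $\nu=\zeta\cup m$. Every homomorphism $M^{\rho\cup m}\to M^\nu$ is the sum of an element of the image of $\iota$ and of maps that factor through modules $M^\eta$, where $|\eta^{(\ell)}|\ge|\nu^{(\ell)}|$ and $\eta^{(\ell)}$ has a part larger than $m$.
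\end{Proposition}

\begin{proof}
By Proposition~\ref{P:Mackey} it is enough to consider $\psi_{\gamma,f}$. Write $\gamma=(\gamma^-,m-s)$. We may assume that $f=f^-f^+$, where $f^-\in R_{\gamma^-}$ and $f^+$ is symmetric in the last $m-s$ variables. If $s=0$ then $\psi_{\gamma,f}=\iota(1_\zeta\otimes f)$, so assume that $s\ge1$.

Put $\alpha=\zeta-\gamma^-$, so that $\nu-\gamma=\alpha\cup s$. We have $d_{A_\gamma}=d_{A_{\gamma^-}}w$, with the lengths adding, where $w$ swaps the $s$ positions ending at $n'$ with the next $s$ positions. Also $(D^{(m)}_\gamma)^*=(D^{(s)}_{\gamma^-})^*(D^{(m)}_{(s,m-s)})^*$. Moving the first of these factors to the left past $T_w$ gives
\[g_{\gamma,f}=g_{\gamma^-,f^-}\cdot zf^+T_w(D^{(m)}_{(s,m-s)})^*,\]
where $g_{\gamma^-,f^-}\in M^\zeta$. So $\psi_{\gamma,f}=\iota(\psi_{\gamma^-,f^-}\otimes1)\,\Theta$, where $\Theta$ is the endomorphism of $M^{\alpha\cup s\cup m}$ that sends the generator to $m_\alpha\theta$, for
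\[\theta=x^{(s,m)}f^+T_w(D^{(m)}_{(s,m-s)})^*=D^{(m)}_{(s,m-s)}f^+T_wx^{(s,m)}.\]
Here $\theta$ is an element of $\AH_{s+m}$ placed in the last $s+m$ letters. Expand it using Lemma~\ref{L:TwoRows}. The terms with $j=0$ give elements of the image of $\iota$. A term with $j>0$ factors through $M^\eta$ for $\eta=\alpha\cup(s-j)\cup(m+j)$: first send the generator to $m_\eta f_2D_j^*$, and then multiply on the left by $D_jf_1$. Finally, $|\eta^{(\ell)}|=|\alpha^{(\ell)}|+s+m\ge|\nu^{(\ell)}|$.
\end{proof}

\begin{Lemma}\label{L:Eigenvalues}
Suppose that $\Res_1X=0$ and $\Res_mX\ne0$. Then $e$ is finite and divides $m$, and the only character of $R$ that occurs in $\Res_mX$ is evaluation at $([1],\dots,[m])$.
\end{Lemma}

\begin{proof}
Number the last $m$ letters $1,\dots,m$, and consider the power series in $t^{-1}$ given by $G_j=(t-\xi^2L_j-\xi)/(t-L_j)$. By \eqref{E:Bernstein}, $\xi T_j(1-G_j)z=G_j(1-G_{j+1})z$. Since $D^{(m)}_{(1,m-1)}=\sum_{j=1}^m\xi^{j-1}T_{j-1}\cdots T_1$, this gives
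\[D^{(m)}_{(1,m-1)}(1-G_1)z=\sum_{j=1}^mG_1\cdots G_{j-1}(1-G_j)z=(1-G_1\cdots G_m)z.\]
So the coefficients of $1-G_1\cdots G_m$, which lie in $R$, act on $M^{\rho\cup m}$ by maps that factor through $M^{\rho\cup1\cup(m-1)}\cong M^{\rho\cup(m-1)\cup1}$. They therefore annihilate $\Res_mX$.

A character of $R$ occurring in $\Res_mX$ is evaluation at some point $([i_1],\dots,[i_m])$. We have just shown that $\prod_j(t-[i_j+1])=\prod_j(t-[i_j])$. So the multiset of residues of $i_1,\dots,i_m$ is invariant under adding~$1$, and the lemma follows.
\end{proof}

Let $L(\tau)$ be the simple module with highest weight $\tau$ for the Schur algebra of level one. The next result should be compared with Iijima's product theorem for canonical bases~\cite{Iijima}.

\begin{Theorem}\label{T:Factorisation}
Let $\mu\in\Parts_n$ be a source and let $\nu\in\Wts_n$. Then $L^\mu_\nu=0$ unless $|\nu^{(\ell)}|=|\mu^{(\ell)}|$, in which case
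\[\dim L^\mu_\nu=\dim L^{\bar\mu}_{\bar\nu}\cdot\dim L(\mu^{(\ell)})_{\nu^{(\ell)}}.\]
\end{Theorem}

\begin{proof}
Let $N$ be the largest value of $|\nu^{(\ell)}|$ on the weights of $L^\mu$. All of these weights satisfy $|\nu^{(\ell)}|\ge|\mu^{(\ell)}|$, so for the first claim we must show that $N=|\mu^{(\ell)}|$. We argue by induction on $n$. We will construct an injective map $\mu\mapsto\hat\mu$ from the set of sources in $\Parts_n$ to itself, such that $\hat\mu$ is a weight of $L^\mu$ and $|\hat\mu^{(\ell)}|=N$. Then $\hat\mu\trianglelefteq\mu$ for all $\mu$, so this map is the identity and the claim follows.

If $N=0$ put $\hat\mu=\mu$. Otherwise let $m$ be the largest part of $\nu^{(\ell)}$, as $\nu$ runs over the weights of $L^\mu$ with $|\nu^{(\ell)}|=N$. Let $\epsilon\in\Sc_{n-m}$ be the sum of the $1_\rho$ with $|\rho^{(\ell)}|=N-m$, and put $\hat\epsilon=\iota(\epsilon\otimes1)$. Let $\bar\Sc$ be the quotient of $\Sc_n$ by the ideal generated by the $1_\eta$ such that either $|\eta^{(\ell)}|>N$, or $|\eta^{(\ell)}|=N$ and $\eta^{(\ell)}$ has a part larger than $m$. Then $L^\mu$ is an $\bar\Sc$-module. So $V=\hat\epsilon L^\mu\ne0$ is a simple $\hat\epsilon\bar\Sc\hat\epsilon$-module, and it determines $L^\mu$.

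By Proposition~\ref{P:LastRow}, $\iota$ induces a surjection $\epsilon\Sc_{n-m}\epsilon\otimes R\to\hat\epsilon\bar\Sc\hat\epsilon$. So $R$ acts on $V$ by scalars. By Proposition~\ref{P:Crystal} and Lemma~\ref{L:Eigenvalues}, these scalars depend only on $m$, and $e$ divides $m$. Hence $V\cong\epsilon L^\lambda$ for a unique $\lambda\in\Parts_{n-m}$, and the triple $(N,m,\lambda)$ determines $\mu$.

The module $L^\lambda$ is a composition factor of $\Res_mL^\mu$. No weight of $L^\mu$ has a part equal to $1$ in its last component, so the same is true of $L^\lambda$. Thus $\lambda$ is a source by Proposition~\ref{P:Crystal}. Since $\epsilon L^\lambda\ne0$, induction gives $|\lambda^{(\ell)}|=N-m$. Now $\lambda\cup m$ is a weight of $L^\mu$, so no part of $\lambda^{(\ell)}$ exceeds $m$. Let $\hat\mu$ be obtained from $\lambda$ by inserting $m$ as a new first part of the last component. Then $\hat\mu$ is a weight of $L^\mu$, it is a source by Lemma~\ref{L:Sources}, and it determines $(N,m,\lambda)$. This proves the first claim.

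The second claim is a product formula of the kind proved in~\cite{ShW}. Suppose that $|\nu^{(\ell)}|=N$. Then $\TT(\mu,\nu)=\TT(\bar\mu,\bar\nu)\times\TT(\mu^{(\ell)},\nu^{(\ell)})$. Placing $\HH^0_N$ in the last $N$ letters gives a homomorphism to $\Sc_n$ from the tensor product of $\Sc_{n-N}$ and the level one Schur algebra of degree $N$. Let $\bT^\mu$ be the unique element of $\TT(\mu,\mu)$. For $\bT\in\TT(\mu,\nu)$, the elements $\varphi_{\bT\bT^\mu}$ and $\varphi_{\bT^\mu\bT}$ are the images of the tensor products of the corresponding basis elements. The bilinear form on $W^\mu$ is given by $\varphi_{\bT^\mu\bS}\varphi_{\bT\bT^\mu}\equiv\langle\varphi_\bS,\varphi_\bT\rangle1_\mu$, modulo maps that factor through multipartitions strictly dominating $\mu$. A more dominant term in either tensor factor gives such a map. So the Gram matrix of $W^\mu_\nu$ is the Kronecker product of the two smaller Gram matrices. Taking ranks completes the proof.
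\end{proof}

We can now prove the main result. Recall the number $\|\sigma\|$ from the introduction.

\begin{Theorem}\label{T:Main}
Let $\mu\in\Parts_n$, and let $e\sigma$ be the last component of $\mu^\circ$. Then $a(\mu)=|\mu^\circ|-\|\sigma\|$. That is,
\[\Ext^i_{\Sc_n}(L^\mu,W^\lambda)=0\qquad\text{for all }\lambda\in\Parts_n\text{ and all }i<|\mu^\circ|-\|\sigma\|,\]
and this group is non-zero for some $\lambda$ when $i=|\mu^\circ|-\|\sigma\|$.
\end{Theorem}

\begin{proof}
By Proposition~\ref{P:Crystal} we may assume that $\mu=\mu^\circ$. By Theorems~\ref{T:Weights} and~\ref{T:Factorisation}, $|\mu|-a(\mu)$ is the largest number of variables in a monomial of the character of $L(e\sigma)$. If $\sigma$ is empty this number is zero. Otherwise we use Steinberg's tensor product theorem \cite[\S3.2]{Donkin}. It says that this character is $\prod_j\phi_j(y_1^{ep^j},y_2^{ep^j},\dots)$, where $\phi_j$ is the character of the simple module with highest weight $\sigma^j$ for the classical Schur algebra. (If $p=0$ there is one factor, with $j=0$ and $\sigma^0=\sigma$.)

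The character $\phi_j$ has degree $|\sigma^j|$, so its monomials involve at most $|\sigma^j|$ variables. Since $\sigma^j$ is $p$-restricted, or $p=0$, every product of $|\sigma^j|$ distinct variables occurs. All coefficients are non-negative, so the maximum for the product is $\sum_j|\sigma^j|=\|\sigma\|$.
\end{proof}

\begin{Example}
Let $\ell=2$, $e=3$ and $(\kappa_1,\kappa_2)=(0,1)$. Then $\mu=(2|6)$ is a source with $\sigma=(2)$. So $a(\mu)=7$ if $p=2$, and $a(\mu)=6$ otherwise. The same values hold throughout the component of $\mu$ in the crystal.
\end{Example}

\section{Extensions between Weyl modules and homological dimensions}\label{S:Applications}

This last section applies Theorem~\ref{T:Main} to the blocks of $\Sc_n$. The smallest non-zero value of $a(\mu)$ on a block controls the Schur functor, and the largest value controls the global dimension.

Let $\alpha_i$, $h_i$ and $\Lambda_i$, for $i\in\Z_e$, be the simple roots, simple coroots and fundamental weights of $\widehat{\mathfrak{sl}}_e$, or of $\mathfrak{sl}_\infty$ if $e=\infty$. Put $\Lambda=\sum_l\Lambda_{\kappa_l}$, and let $\beta_\mu$ be the sum of the $\alpha_i$ over the residues $i$ of the nodes of $\mu$. Then $\mu$ has weight $\Lambda-\beta_\mu$ in the crystal, and $\langle\Lambda-\beta_\mu,h_i\rangle$ is the number of addable $i$-nodes minus the number of removable $i$-nodes. The multipartitions with $\beta_\mu=\beta$ label the simple modules of a block $\Sc_\beta$ of $\Sc_n$ \cite{LM,Brundan}.

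Fix a block $\Sc_\beta$, and let $\Lambda-\beta^+$ be the dominant weight in the Weyl group orbit of $\Lambda-\beta$. The dominant weights of an irreducible integrable highest weight module of positive level are exactly the dominant weights below its highest weight. (See \cite[Proposition~12.5]{Kac}. For $e=\infty$ this follows from the same fact in finite type $A$.) Therefore,
\begin{equation}\label{E:BlockSources}
\{\mu^\circ\mid\beta_\mu=\beta\}=\{\text{sources }\lambda\text{ with }\beta_\lambda\le\beta^+\}.
\end{equation}
If $\beta^+=0$ then the block has only one multipartition, and $\Sc_\beta$ is a matrix algebra.

\begin{Definition}
Let $g_\beta$ be the least $k\ge1$ for which there exist $r\ne s$ such that $\kappa_s\equiv\kappa_r+k-1\pmod e$ and all of $\kappa_r,\kappa_r+1,\dots,\kappa_r+k-1$ lie in the support of $\beta^+$. Put $g_\beta=\infty$ if there is no such $k$. Define
\[a_\beta=\min(e-1,g_\beta).\]
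\end{Definition}

\begin{Lemma}\label{L:Minimum}
Suppose that $\beta^+\ne0$. Then $a_\beta$ is finite, and it is the minimum of $a(\mu)$ over the non-Kleshchev multipartitions $\mu$ with $\beta_\mu=\beta$.
\end{Lemma}

\begin{proof}
Suppose that $0\ne\gamma=\sum_ib_i\alpha_i\le\beta^+$, with $b_i\ge0$, that $\Lambda-\gamma$ is dominant, and that the support of $\gamma$ is not all of $\Z_e$. Let $C=\{i,i+1,\dots,j\}$ be a maximal run of consecutive residues in this support. Pairing $\Lambda-\gamma$ with $h_i+\dots+h_j$ shows that at least $b_i+b_j\ge2$ of the charges lie in $C$. Hence
\begin{equation}\label{E:Run}
g_\beta\le|C|\le\min(e-1,\hgt\gamma).
\end{equation}
In particular, $a_\beta$ is finite.

By \eqref{E:BlockSources} we must minimise $a(\lambda)$ over the non-empty sources with $\beta_\lambda\le\beta^+$. If $\lambda^{(\ell)}=e\sigma$ is not empty then $a(\lambda)\ge(e-1)|\sigma|\ge e-1$. Otherwise $a(\lambda)=|\lambda|$. This is at least $e$ if $\beta_\lambda$ has full support, and at least $g_\beta$ if it does not, by \eqref{E:Run}. So the minimum is at least $a_\beta$.

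Suppose that $g=g_\beta<e$, and choose $r$ and $s$ as in its definition. If $r<s$ let $\lambda$ consist of the row $(g)$ in component $r$. If $r>s$ let it consist of the column $(1^g)$ in component $s$. The only removable node of $\lambda$ has an addable node of the same residue below it, so $\lambda$ is a source. Moreover, $\beta_\lambda\le\beta^+$ and $a(\lambda)=g$. If $g_\beta\ge e$ then $\beta^+$ has full support by \eqref{E:Run}, and we can take $\lambda=(\emptyset|\cdots|\emptyset|e)$, which has $a(\lambda)=e-1$.
\end{proof}

Let $a'(\mu)$ be the analogue of $a(\mu)$ for $\Sc_n'$, and write $\pd$ for projective dimension.

\begin{Lemma}\label{L:pd}
If $\lambda\in\Parts_n$ then $\pd T^\lambda\le a'(\lambda')$.
\end{Lemma}

\begin{proof}
By Theorem~\ref{T:HM}, $\Fun$ embeds $\Hom_{\Sc_n}(E^\nu,E^\rho)$ in $\Hom_{\HH_n}(\HH_nn_\nu,\HH_nn_\rho)$. Both spaces have dimension $\sum_\mu|\TT(\mu',\nu)|\,|\TT(\mu',\rho)|$, by Theorem~\ref{T:Resolution} and by Theorem~\ref{T:DJM} for $\HH_n'$. This recovers the Ringel duality $\End_{\Sc_n}(\bigoplus_\nu E^\nu)\cong\Sc_n'$ of \cite{Mathas,HM}, in a form that takes the projection onto $E^\nu$ to $1_\nu$.

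So there is a simple $\Sc_n'$-module $L'$ such that, for all $\nu$, the multiplicity of $T^\lambda$ as a summand of $E^\nu$ is $\dim L'_\nu$. This multiplicity is non-zero for $\nu=\lambda'$, and it is zero unless $\TT(\lambda',\nu)\ne\emptyset$. Hence $L'$ has highest weight $\lambda'$. By Theorem~\ref{T:Weights}, $T^\lambda$ is a summand of some $E^\nu$ with $\cd\nu=a'(\lambda')$. Now apply Theorem~\ref{T:Resolution}.
\end{proof}

\begin{Theorem}\label{T:CL}
Suppose that $\beta^+\ne0$. Let $X$ and $Y$ be $\Sc_\beta$-modules, with $Y$ Weyl filtered, and consider the maps
\[\Fun^i\colon\Ext^i_{\Sc_n}(X,Y)\longrightarrow\Ext^i_{\HH_n}(\Fun X,\Fun Y).\]
\begin{enumerate}
\item The map $\Fun^i$ is bijective for $i\le a_\beta-2$ and injective for $i=a_\beta-1$. In particular, for $\lambda$ and $\mu$ in the block, $\Ext^i_{\Sc_n}(W^\lambda,W^\mu)\cong\Ext^i_{\HH_n}(S^\lambda,S^\mu)$ when $i\le a_\beta-2$.
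\item For some projective module $X$ and some Weyl module $Y$, the map $\Fun^{a_\beta-1}$ is not surjective.
\item If $Y=W^\mu$, where $\mu'$ is Kleshchev for $\HH_n'$, then $\Fun^i$ is bijective for $i\le a_\beta-1$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Put $a=a_\beta\ge1$, and let $(I^\bullet,\partial)$ be the minimal injective resolution of $Y$. The injective hull of $L^\mu$ is a summand of $I^i$ if and only if $\Ext^i(L^\mu,Y)\ne0$. By Lemma~\ref{L:Minimum}, if $i<a$ then only Kleshchev $\mu$ occur, so $I^i$ is a summand of a sum of copies of $\Hom_K(1_\omega\Sc_n,K)$. For these $i$ the module $\Fun I^i$ is injective and $\Hom(X,I^i)\cong\Hom(\Fun X,\Fun I^i)$. So the complexes that compute the two sides can be chosen to agree in degrees less than $a$. In degree $a-1$ they have the same coboundaries. A map $f\colon X\to I^{a-1}$ is a cocycle for $\Sc_n$ when $\partial f=0$, and for $\HH_n$ when $\Fun(\partial f)=0$. This proves (a).

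By Lemma~\ref{L:Minimum} we can choose a Weyl module $Y$ such that $I^a$ has a simple submodule $L$ with $\Fun L=0$. By minimality, $L\subseteq\partial I^{a-1}$. Let $X$ be the projective cover of $L$, and lift $X\to L$ to $f\colon X\to I^{a-1}$. Then $\partial f\ne0$ and $\Fun(\partial f)=0$, which proves (b).

In case (c), $a'(\mu')=0$, so $T^\mu$ is projective by Lemma~\ref{L:pd}. Being self-dual, it is injective. If $L$ is a simple $\Sc_\beta$-module with $\Fun L=0$ then $\Hom(L,T^\mu)=0$, so $\Ext^i(L,W^\mu)\cong\Ext^{i-1}(L,T^\mu/W^\mu)$ for $i\ge1$. As $T^\mu/W^\mu$ is Weyl filtered, this vanishes for $i\le a$. So the proof of (a) applies with $a+1$ in place of $a$.
\end{proof}

Following Rouquier~\cite{Rouquier}, $\Sc_n$ is an \textbf{$i$-faithful cover} of $\HH_n$ if $\Fun^0,\dots,\Fun^i$ are bijective for all Weyl filtered $X$ and $Y$. Projective modules are Weyl filtered, so the largest such $i$ for a block $\Sc_\beta$ with $\beta^+\ne0$ is exactly $a_\beta-2$.

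\begin{Corollary}\label{C:Faithful}
Let $i\ge0$. Then $\Sc_n$ is an $i$-faithful cover of $\HH_n$ for all $n$ if and only if $e\ge i+3$ and $\kappa_r-\kappa_s\not\equiv0,\pm1,\dots,\pm i\pmod e$ for all $r\ne s$.
\end{Corollary}

\begin{proof}
These conditions imply that $a_\beta\ge i+2$ for every block. If one of them fails then one of the rows or columns in the proof of Lemma~\ref{L:Minimum} is a non-empty source $\lambda$ with $a(\lambda)\le i+1$. Now apply Theorem~\ref{T:CL}.
\end{proof}

The case $i=0$ of Corollary~\ref{C:Faithful}, together with Theorem~\ref{T:CL}(c), gives $\Hom(W^\lambda,W^\mu)\cong\Hom(S^\lambda,S^\mu)$ in both of the cases considered in \cite[\S7]{HM}, now including $\xi^2=1$.

Finally, recall that the \textbf{dominant dimension} of a module is the number of consecutive projective terms at the start of its minimal injective resolution. The dominant dimension of an algebra is that of its regular module. We use two general facts about a split quasi-hereditary algebra with a simple preserving duality and a full tilting module $T$. Its global dimension is $2\pd T$, by Mazorchuk and Ovsienko~\cite{MO}. If its dominant dimension is at least two then it is twice that of $T$, by Fang and Koenig~\cite{FK}; see also~\cite{CE}.

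\begin{Theorem}\label{T:Dimensions}
Suppose that $\beta^+\ne0$.
\begin{enumerate}
\item The dominant dimension of $\Sc_\beta$ is $2\min(e-1,g_\beta)$.
\item If $\ell\ge2$ then the global dimension of $\Sc_\beta$ is $2\hgt\beta^+$. In particular, it does not depend on $p$.
\item If $\ell=1$ and the block has $e$-weight $w$ then its global dimension is $2(ew-\|(w)\|)$.
\end{enumerate}
\end{Theorem}

Part (c), and part (a) for $\ell=1$, are due to Fang, Hu and Koenig~\cite{FHK}.

\begin{proof}
The module $M$ is a generator and a cogenerator for $\HH_n$, so $\Sc_\beta$ has dominant dimension at least two. Let $T=\bigoplus_{\beta_\lambda=\beta}T^\lambda$. If $\beta_\mu=\beta$ then $a(\mu)$ is the least $i$ with $\Ext^i(L^\mu,T)\ne0$. By Theorem~\ref{T:HM} and Lemma~\ref{L:Minimum}, $T$ has dominant dimension $a_\beta$. This proves (a).

Let $A$ and $A'$ be the maxima of $a(\mu)$ and $a'(\mu')$ over the $\mu$ with $\beta_\mu=\beta$. By duality $\Ext^{a(\mu)}(T,L^\mu)\ne0$, so $A\le\pd T\le A'$ by Lemma~\ref{L:pd}. Conjugation negates residues, so the $\mu'$ form a block of $\Sc_n'$. Interchanging the two algebras gives $A'\le A$. So the global dimension of $\Sc_\beta$ is $2A$. By \eqref{E:BlockSources}, $A$ is the maximum of $a(\lambda)$ over the sources with $\beta_\lambda\le\beta^+$. In particular, $A\le\hgt\beta^+$.

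Suppose that $\ell\ge2$, and let $\lambda$ be maximal for dominance among the multipartitions with $\beta_\lambda=\beta^+$. No removable $i$-node of $\lambda$ lies below an addable $i$-node, since otherwise we could move it up. As $\Lambda-\beta^+$ is dominant, there are at least as many addable $i$-nodes as removable ones. So every removable node is cancelled, and $\lambda$ is a source. If $\lambda^{(\ell)}=e\sigma$ were not empty then we could move $e$ nodes from its last row to the first row of $\lambda^{(1)}$, contradicting maximality. Hence $a(\lambda)=|\lambda|=\hgt\beta^+$ by Theorem~\ref{T:Main}, which proves (b).

If $\ell=1$ then $\beta^+=w\sum_i\alpha_i$, and the relevant sources are the partitions $e\sigma$ with $|\sigma|\le w$. Among the partitions $\sigma$ of $k$, the number $\|\sigma\|$ is smallest for $\sigma=(k)$. Since $ek-\|(k)\|$ increases with $k$, we get $A=ew-\|(w)\|$.
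\end{proof}

\end{document}
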